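\documentclass[11pt]{article}
\usepackage[authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,parskip}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\MAX}{\mathsf{MAX}}
\newcommand{\eps}{\varepsilon}
\newcommand{\threephase}{\textsc{ThreePhase}}

\title{Prophet or Secretary: A Short Proof of the Tradeoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stopping rule faces i.i.d.\ values and is handed a distribution that may or may not be the true one. Can it attain the optimal prophet ratio $\beta_0\approx0.745$ when this advice is right, and keep the secretary ratio $1/e$ when it is wrong? Kehne and Kesselheim showed that it cannot, through a detailed study of an extremal instance.

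We give a one-page proof of a stronger theorem: in the limit of many arrivals, every $\alpha$-consistent and $\beta$-robust rule has $\alpha\le\beta_0-(1-\beta_0)\beta^2/4$. The proof uses no extremal instance and no differential equation, and it covers fixed and Poisson arrivals together.

We also determine, by a short argument, the exact consistency of their three-phase rule. It is smaller than the value they state, so their algorithmic theorem needs a correction. The corrected guarantee still beats randomizing between the two classical rules.
\end{abstract}

\section{Introduction}\label{sec:intro}

An online algorithm that is told its input distribution can usually outperform one that is not, but it then depends on having been told the truth. Optimal stopping is a basic example. Independent samples from a distribution $\cD$ arrive in sequence, and a rule may accept one of them at the moment it arrives. If $\cD$ is known, the best guarantee against the expected maximum is the Kertz constant $\beta_0\approx0.745$ \citep{HK82,Ker86,CFHOV17}. If $\cD$ is unknown, it is the secretary ratio $1/e$ \citep{CDFS19}.

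\citet{KK25} and \citet{BHLL25} study rules that receive an advice distribution $\cD'$. In the terminology of \citet{LV18}, such a rule is \emph{$\alpha$-consistent} if it is $\alpha$-competitive when $\cD'=\cD$, and \emph{$\beta$-robust} if it is $\beta$-competitive whatever the advice. The basic question is:
\begin{quote}
\emph{How much consistency must a stopping rule give up in order to be robust?}
\end{quote}
Kehne and Kesselheim answer with two theorems, an impossibility for all rules and a guarantee for one family of rules. We revisit both.

\subsection{Our Results}

Our main result is a short proof of their impossibility theorem, in a stronger form.

\begin{theorem}[informal statement of Theorem~\ref{thm:main} and Corollary~\ref{cor:KK}]\label{thm:intro-neg}
In the limit of many arrivals, fixed or Poisson, every $\alpha$-consistent and $\beta$-robust rule satisfies
\[
\alpha\le\beta_0-\frac{1-\beta_0}{4}\,\beta^2 .
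\]
\end{theorem}

This implies Theorems 1.2, 4.1 and 4.2 of \citet{KK25} over their whole range of parameters. At $\beta=1/e$ it puts $\alpha$ more than $0.008$ below $\beta_0$, where their bound gives a gap of less than $10^{-7}$.

Their algorithmic theorem concerns a rule called \threephase{}. For $\gamma\in[0,1/e]$, let $\tau_1\le\tau_2$ be the solutions in $[0,1]$ of $\tau\ln(1/\tau)=\gamma$, and put
\begin{equation}\label{eq:kappa}
w(t)=\frac{\min(t,\tau_2)-\tau_1}{t},\qquad \kappa=\int_{\tau_1}^1 w(t)\,e^{-t}\,dt .
\end{equation}

\begin{theorem}[informal statement of Theorems~\ref{thm:alg} and~\ref{thm:tight}]\label{thm:intro-pos}
\threephase{} is $\gamma$-robust and $(\gamma+\kappa)$-consistent, and this consistency is tight in the limit.
\end{theorem}

Theorem 3.2 of \citet{KK25} states consistency $\gamma+e^{-\tau_1}-e^{-\tau_2}$ for this rule. We show that this is false for every $\gamma\in(0,1/e)$. At $\gamma=1/4$ the stated value is about $0.644$ and the true one about $0.581$. Their informal Theorem 1.1 can also be read as saying that \emph{some} rule attains the larger value. We neither prove nor refute that reading.

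\subsection{Our Techniques}

Kehne and Kesselheim prove impossibility on a Poisson version of the hard instance of \citet{LPPSS21}, which is defined by a differential equation. They compare inverse value functions to bound the cost of rejecting early high values, estimate the solution of the equation, and transfer the result to fixed arrivals by a reduction. We keep their plan for defeating a consistent rule: make high values frequent so that it stops early, and add rare enormous values that it then misses.

Our new observation is that this plan works for \emph{every} advice distribution. Let $V$ be the optimal online reward and $M$ the expected maximum. Passing on a value $x$ costs at least its excess $(x-V)^+$, and the expected total excess is at least $M-V$. So whenever the prophet has an advantage, a near-optimal rule seldom passes on a value drawn in proportion to its excess. We plant such values as decoys. Since nothing about the hard instance is used except its ratio $V/M$, it never has to be written down.

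For \threephase{}, we replace the sums over order statistics by two disjoint events. On one the rule accepts the maximum, and on the other it accepts the first value above its threshold.

\subsection{Related Work}

The closest work besides \citet{KK25} is that of \citet{BHLL25}. They analyze three-phase rules with time-varying thresholds through an integral condition that they solve numerically. Their impossibility result concerns a different objective, the probability of accepting the maximum. \citet{LWW22} earlier combined a fixed threshold with a final best-so-far phase. More recently, \citet{AAIKS26} and \citet{FS26} considered a prior over finitely many candidate distributions. We know of no other proof of the impossibility theorem for expected reward.

The remaining ingredients are classical. The bound $\MAX\le\theta+\sum_i(X_i-\theta)^+$ is familiar from \citet{SC84}, and Lemma~\ref{lem:pass} is an instance of the supermartingale argument of optimal stopping \citep{CRS71}. Section~\ref{sec:alg} uses the continuous-time secretary calculation \citep{Bru84} and the single-threshold argument for $1-1/e$ \citep{EHKS18}.

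\subsection{Organization}

Section~\ref{sec:prelim} fixes the models and states the published fact that we need. Section~\ref{sec:alg} analyzes \threephase{}. Section~\ref{sec:imp} proves the impossibility theorem and does not depend on Section~\ref{sec:alg}. Section~\ref{sec:open} lists open questions.

\section{Preliminaries}\label{sec:prelim}

Let $X_1,X_2,\dots$ be i.i.d.\ samples from a distribution $\cD$ on $[0,\infty)$ with finite positive mean. The first $N$ of them arrive. A rule knows the parameter $n$ below and its advice $\cD'$, and may be adaptive and randomized. We write $\ALG$ for the value it accepts and $\MAX$ for the largest arrival, each being $0$ if there is none. The rule is $\alpha$-consistent if $\E[\ALG]\ge\alpha\,\E[\MAX]$ whenever $\cD'=\cD$. It is $\beta$-robust if $\E[\ALG]\ge\beta\,\E[\MAX]$ for all $\cD$ and $\cD'$.

\subsection{The Two Arrival Models}

In the \emph{$n$-arrival model}, $N=n$. In the \emph{Poisson model}, arrivals occur at the points of a rate-$n$ Poisson process on $[0,1]$, independent of the values, and the rule sees their times. In both models $\E[N]=n$. Also, given the history up to any arrival, the expected number of later arrivals is at most $n$.

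\subsection{The Kertz Constant}

For a distribution $\cD$, let $M=\E[\MAX]$ and let $V$ be the optimal expected reward of a rule that knows $\cD$. Let $\rho_n$ be the infimum of $V/M$ over bounded $\cD$. Allowing unbounded $\cD$ would not change the infimum, since truncation does not increase $V$ and changes $M$ arbitrarily little.

\begin{fact}[\citealp{HK82,Ker86}]\label{fact:kertz}
In the $n$-arrival model, $\rho_n\to\beta_0=0.745\ldots$ as $n\to\infty$.
\end{fact}

For Poisson arrivals (see also \citealp{All07}) we need only the upper bound, which follows directly.

\begin{observation}\label{obs:poisson}
In the Poisson model, $\limsup_{n\to\infty}\rho_n\le\beta_0$.
\end{observation}

\begin{proof}
Let $v_k$ and $\mu_k$ be the values of $V$ and $M$ for exactly $k$ arrivals. Both sequences start at $0$ and are nondecreasing and concave, since their increments are $\E(X_1-v_k)^+$ and $\E(X_{k+1}-\max_{i\le k}X_i)^+$. Let $m=\lceil n\rceil$. Revealing $N$ can only help the rule, so
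\[
V\le\E[v_N]\le v_m\,\E\max(1,N/m),\qquad M=\E[\mu_N]\ge\mu_m\,\E\min(1,N/m).
\]
The two factors do not depend on $\cD$ and tend to $1$. Apply Fact~\ref{fact:kertz} to $v_m/\mu_m$.
\end{proof}

\section{What Three Phases Achieve}\label{sec:alg}

In this section ties are broken by independent uniform labels, so that distributions can be treated as non-atomic. In the $n$-arrival model, the rule draws $n$ uniform times in $[0,1]$ and assigns them to the arrivals in increasing order. In both models, then, given the set of arriving values, their times are independent and uniform.

\subsection{The Rule}

Fix $\gamma$, $\tau_1$, $\tau_2$ as above, and a threshold $L$. An arrival of value $x$ at time $t$ is \emph{eligible} if $t\ge\tau_2$, or if $t\ge\tau_1$ and $x>L$. It is a \emph{record} if it exceeds all earlier arrivals. \threephase{} accepts the first eligible record.

We take $L$ to be the \emph{quantile threshold}, defined by $\Prob_{X\sim\cD'}[X>L]=1/n$. Kehne and Kesselheim estimate it by a \emph{sampled threshold}. They simulate rate-$n$ arrivals from $\cD'$ on $[-z,0)$, take the $(z+2)$-th largest (or $0$ if there are too few), and let $z\to\infty$.

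\begin{theorem}\label{thm:alg}
In both models and for every $n\ge1$, \threephase{} with the quantile threshold is $\gamma$-robust and $(\gamma+\kappa)$-consistent.
\end{theorem}

The proof uses the following observation, which is Proposition 1 of \citet{BHLL25}.

\begin{observation}\label{obs:alive}
The rule accepts nothing before time $t$ if and only if the best arrival before $t$ is ineligible or does not exist.
\end{observation}

\begin{proof}
If that arrival is eligible, the rule stops on it or earlier. Otherwise the arrivals preceding it are earlier and smaller, hence ineligible, and those between it and $t$ are not records.
\end{proof}

\subsection{Two Ways to Win}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
For an arrival at time $t$, let $\sigma$ be the time of the best earlier arrival. If there is none, let $\sigma=Ut$, where $U$ is an independent uniform variable on $[0,1]$. Given $t$, the values, and the set of earlier arrivals, $\sigma$ is uniform on $[0,t)$.

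\textbf{Robustness.} Let $\tau=\tau_1$ if $\MAX>L$, and $\tau=\tau_2$ otherwise. Let $W$ be the event that the maximum arrives at a time $t\ge\tau$ and has $\sigma<\tau$. On $W$ the maximum is eligible and the best earlier arrival is not, so the maximum is accepted. Given any nonempty set of values, $W$ has probability $\int_\tau^1(\tau/t)\,dt=\gamma$. Hence $\E[\MAX\cdot\one_W]=\gamma M$, whatever $L$ is.

\textbf{Consistency.} Let $\cD'=\cD$, and let $Z$ be the first value above $L$. Let $B$ be the event that $Z$ exists and has $\sigma\in[\tau_1,\tau_2)$. On $B$, the value $Z$ is an eligible record. The best earlier arrival is at most $L$ and precedes $\tau_2$, so it is ineligible and $Z$ is accepted. If $W$ and $B$ both held, $Z$ would be the maximum and $W$ would force $\sigma<\tau_1$. So the events are disjoint, and
\[
\ALG\ge\MAX\cdot\one_W+Z\cdot\one_B .
\]
The time of $Z$ has density $e^{-t}$ in the Poisson model and $(1-t/n)^{n-1}\ge e^{-t}$ in the $n$-arrival model. Given that this time is $t\ge\tau_1$, the event $B$ has probability $w(t)$. Thus $\Prob[B]\ge\kappa$. Finally, given $B$, the value $Z$ is a sample $X\sim\cD$ conditioned to exceed $L$, so
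\[
\E[Z\mid B]=L+n\,\E(X-L)^+=\E\Big[L+\sum_{i\le N}(X_i-L)^+\Big]\ge M. \qedhere
\]
\end{proof}

At $\gamma=1/4$ we have $\tau_1\approx0.1161$, $\tau_2\approx0.6995$ and $\gamma+\kappa\approx0.581$. Randomizing between the prophet and secretary rules gives only about $0.489$ at this robustness. Mixing \threephase{} with one or the other therefore improves on that line at every $\beta\in(0,1/e)$, as Kehne and Kesselheim concluded.

\subsection{The Analysis Is Tight}

\begin{theorem}\label{thm:tight}
In the Poisson model, with the quantile threshold or with the sampled threshold for any $z$, the consistency of \threephase{} is at most $\gamma+\kappa+1/n$. Moreover, $\kappa<e^{-\tau_1}-e^{-\tau_2}$ for all $\gamma\in(0,1/e)$.
\end{theorem}

\begin{proof}
Let $\cD'=\cD$, and let $q(t)$ be the probability that $[0,t)$ contains an arrival but none above $L$. Clearly $q(t)\le e^{-t}$ for the quantile threshold. For the sampled threshold, the $z+2$ best arrivals in $[-z,t)$ must all be simulated ones, so again
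\[
q(t)\le\Big(1-\frac{t}{z+t}\Big)^{z+2}\le e^{-t}.
\]
The best arrival before $t$ has a uniform time in $[0,t)$. By Observation~\ref{obs:alive}, the probability that the rule is still running at time $t\ge\tau_1$ is therefore
\[
S(t)\le e^{-nt}+\frac{\tau_1}{t}+w(t)\,q(t),\qquad\text{whence}\qquad\int_{\tau_1}^1S(t)\,dt\le\frac1n+\gamma+\kappa .
\]
Now let a sample from $\cD$ be uniform on $[H,H+1]$ with probability $\eta$, and uniform on $[0,1]$ otherwise. The large values arrive at rate $n\eta$ independently of the past, so
\[
\E[\ALG]\le1+(H+1)\,n\eta\int_{\tau_1}^1S(t)\,dt,\qquad M\ge H(1-e^{-n\eta}).
\]
Letting $H\to\infty$ and then $\eta\to0$ proves the first claim. For the second,
\[
e^{-\tau_1}-e^{-\tau_2}-\kappa=\int_{\tau_1}^{\tau_2}\frac{\tau_1}{t}\,e^{-t}\,dt-\int_{\tau_2}^1\frac{\tau_2-\tau_1}{t}\,e^{-t}\,dt .
\]
Without the factors $e^{-t}$ the two integrals are positive and equal, because $\tau_1\ln(1/\tau_1)=\tau_2\ln(1/\tau_2)$. Since $e^{-t}$ is strictly decreasing, the first integral is the larger.
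\end{proof}

For large $n$ and $z$, this contradicts Theorem 3.2 of \citet{KK25}. The slip is in the proof of their Lemma 3.8, in Appendix C. In a lower bound, the subtracted factor $(1-\frac{t}{z+1})^{\ell-1}$ is replaced there by the smaller $(1-\frac1{z+1})^{\ell-1}$.

\section{The Price of Robustness}\label{sec:imp}

We now turn to arbitrary rules. Everything in this section applies to both arrival models.

\begin{theorem}\label{thm:main}
If a rule is $\alpha$-consistent and $\beta$-robust, and $\beta n\ge2$, then
\[
\alpha\le\rho_n-\frac{1-\rho_n}{4}\,\beta^2 .
\]
\end{theorem}

The proof combines one lemma about each guarantee. Let $R_i$ be the event that $N\ge i$ and the rule passes on the first $i$ arrivals; $R_0$ always holds. Let $I$ be the number of arrivals that the rule inspects, including the one it accepts.

\subsection{Consistent Rules Seldom Pass on High Values}

\begin{lemma}\label{lem:pass}
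Every rule, run on arrivals from a bounded distribution with optimal online reward $V$, satisfies
\[
\E[\ALG]+\sum_{i\ge1}\E\big[(X_i-V)^+\,\one_{R_i}\big]\le V .
\]
\end{lemma}

\begin{proof}
Let $V_i$ be the optimal expected reward from the arrivals after the $i$-th, given the history so far. Then $V_0=V$, and $0\le V_i\le V$ because a shorter horizon cannot help. If the rule reaches arrival $i$, it either accepts it (call this event $A_i$) or passes. Since $(X_i-V)^++V_i\le\max(X_i,V_i)$,
\[
X_i\,\one_{A_i}+\big((X_i-V)^++V_i\big)\one_{R_i}\le\max(X_i,V_i)\,\one_{\{N\ge i\}}\,\one_{R_{i-1}} .
\]
By Bellman's equation, the right side has expectation $\E[V_{i-1}\one_{R_{i-1}}]$. Take expectations and sum over $i$; the terms $\E[V_i\one_{R_i}]\ge0$ telescope.
\end{proof}

\subsection{Robust Rules Must Keep Looking}

\begin{lemma}\label{lem:look}
A $\beta$-robust rule has $\E[I]\ge\beta n$ for every advice and every bounded true distribution.
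\end{lemma}

\begin{proof}
Let the values be at most $b$. Replace each one, independently with probability $\eta$, by $H>b$. Run the rule on both sequences with the same advice, times and random bits, and let $I$ refer to the original run. The runs agree until the first replacement. So the modified run can collect $H$ only if one of the first $I$ values is replaced, which has probability at most $\eta\,\E[I]$. Robustness on the modified distribution gives
\[
b+H\eta\,\E[I]\ge\beta H\cdot\Prob[\text{some arrival is replaced}]=\beta H\big(n\eta-O(\eta^2)\big).
\]
Divide by $H\eta$, let $H\to\infty$, and then let $\eta\to0$.
\end{proof}

\subsection{Planting Decoys}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix any bounded $\cD$, with its values $V$ and $M$, and give the rule the advice $\cD$ throughout. We will show that
\begin{equation}\label{eq:goal}
V-\alpha M\ge\frac{\beta^2}{4}(M-V).
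\end{equation}
Dividing by $M$ and letting $V/M$ approach $\rho_n$ then proves the theorem.

Let $s=\E(X_1-V)^+$. Since $\MAX\le V+\sum_{i\le N}(X_i-V)^+$, we have $M-V\le ns$. If $s=0$, then \eqref{eq:goal} follows from $\alpha M\le V$. Otherwise define the \emph{decoy distribution}
\[
\cD^+(dx)=\frac{(x-V)^+}{s}\,\cD(dx).
\]
Let $q_i$ be the probability of $R_i$ when $X_1,\dots,X_{i-1}$ are drawn from $\cD$ and $X_i$ from $\cD^+$, and let $Q=\sum_iq_i$. By the definition of $\cD^+$, the $i$-th summand in Lemma~\ref{lem:pass} equals $sq_i$. That lemma and consistency give
\begin{equation}\label{eq:upper}
sQ\le V-\alpha M .
\end{equation}

Now let the true distribution be $(1-p)\cD+p\cD^+$, so that each of $X_1,X_2,\dots$ is independently a decoy with probability $p$. Let $F$ be the index of the first decoy in this infinite sequence. Then $\E[F]=1/p$, and the rule gets past this decoy with probability
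\[
\Prob[R_F]=\sum_i(1-p)^{i-1}p\,q_i\le pQ .
\]
If it does not, then $I\le F$. If it does, at most $n$ further arrivals remain in expectation. By Lemma~\ref{lem:look},
\[
\beta n\le\E[I]\le\frac1p+npQ .
\]
Taking $p=2/(\beta n)\le1$ yields $Q\ge\beta^2n/4$. Together with \eqref{eq:upper} and $ns\ge M-V$, this is \eqref{eq:goal}.
\end{proof}

\subsection{Recovering the Kehne--Kesselheim Bound}

Put $f(\delta)=\delta^{\delta/(1-\delta)}-\delta^{1/(1-\delta)}=(1-\delta)\,\delta^{\delta/(1-\delta)}$, with $f(0)=1$ and $f(1)=0$. The impossibility theorem of \citet{KK25} consists of the inequalities
\begin{align}
\alpha&\le\beta_0-\frac1{76}\Big(\eps\delta-\frac{15}{4}\eps^3\Big)^3,\label{eq:A}\\
\beta&\le1-(1-\eps)f(\delta),\label{eq:B}
\end{align}
where $\eps\in[0,1/8]$ and, as their introduction explains, $\delta\in[0,1]$ is a parameter of the rule. The two cannot be required for all $(\eps,\delta)$ at once, since $\eps,\delta\to0$ in \eqref{eq:B} would force $\beta=0$. The theorem can thus be read in two ways, and we prove both.

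\begin{corollary}\label{cor:KK}
In either model, let $(\alpha,\beta)$ be a limit of consistency-robustness guarantees along a sequence $n\to\infty$. Then $\alpha\le\beta_0-(1-\beta_0)\beta^2/4$. Consequently, for every $\eps\in[0,1/8]$:
\begin{enumerate}
\item[(i)] for every $\delta\ge0$, at least one of \eqref{eq:A} and \eqref{eq:B} holds;
\item[(ii)] for some $\delta\in[0,1]$, both hold.
\end{enumerate}
\end{corollary}

\begin{proof}
By Fact~\ref{fact:kertz} and Observation~\ref{obs:poisson}, $\limsup\rho_n\le\beta_0$. The first claim is then immediate if $\beta=0$, and follows from Theorem~\ref{thm:main} if $\beta>0$. Since $\beta_0<3/4$, it gives $\alpha\le\beta_0-\beta^2/16$.

If $\beta\le\eps$, then \eqref{eq:B} holds for all $\delta$ because $f\le1$. Also \eqref{eq:A} holds at $\delta=\eps^2$, where its right side is at least $\beta_0$.

If $\beta>\eps$, then \eqref{eq:A} holds for all $\delta\le1$ because $\eps^3/76\le\beta^2/16$. Also \eqref{eq:B} holds for all $\delta\ge1$, where $f\le0$.
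\end{proof}

\section{Future Directions}\label{sec:open}

\paragraph{The Larger Curve}
It remains open whether, for every $\gamma$, some $\gamma$-robust rule has consistency $\gamma+e^{-\tau_1}-e^{-\tau_2}$. Theorem~\ref{thm:tight} excludes \threephase{} as specified, but Theorem~\ref{thm:main} leaves room for other rules.

\paragraph{Small Robustness}
Theorem~\ref{thm:main} shows that robustness $\beta$ costs $\Omega(\beta^2)$ in consistency, while randomizing between the classical rules costs $O(\beta)$. Which order is correct as $\beta\to0$?

\end{document}
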